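\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Orth}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ph}{\mathit{Ph}}
\newcommand{\MT}{\mathit{MT}}
\newcommand{\MTH}{\mathit{MTH}}
\newcommand{\tH}{\widetilde H}
\newcommand{\wG}{\widetilde G}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmintro}{Theorem~\ref{FCEP}}
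\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Frames and the fermionic crystalline equivalence principle]{Frame bundles and the fermionic crystalline
equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debray's fermionic crystalline equivalence principle identifies the equivariant phase homology of $\R^d$, for
spinless or spin-$1/2$ fermions in Altland-Zirnbauer class D or A, with a group of invertible field theories with an
internal symmetry. We give a short proof. We model the mixed symmetry type by a bundle of frames on which the spatial
symmetry acts only by moving the frames; forgetting the frames is then an equivalence, because Stiefel manifolds are
highly connected. This one argument handles every case of the theorem, and it applies to the other eight
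Altland-Zirnbauer classes as well.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Invertible phases of matter with an internal symmetry are modeled by reflection-positive invertible field theories
(IFTs), whose deformation classes can be computed from bordism spectra~\cite{FH16, Gra23}. For phases with a symmetry
group $G$ that acts on space, Thorngren-Else~\cite{TE18} proposed a \emph{crystalline equivalence principle}: the
classification is that of phases with a suitable internal $G$-symmetry. Freed-Hopkins~\cite{FH19} derived such a
principle from an ansatz in Borel-equivariant homology. With fermions there is a further choice, since $G$ may be
extended by fermion parity, and examples such as those of Cheng-Wang~\cite{CW18} show that passing from a spatial
symmetry to an internal one exchanges spinless and spin-$1/2$ fermions.

Debray~\cite{Deb21} turned this into a theorem, the \emph{fermionic crystalline equivalence principle} (FCEP). He
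defined \emph{phase homology} groups $\Ph_*^G(\R^d; f_0)$ and $\Ph_*^G(\R^d; f_{1/2})$ modeling spinless and
spin-$1/2$ crystalline phases, together with internal symmetry types $\rho(0)$ and $\rho(1/2)$, all built from a base
symmetry type $H$. The purpose of this paper is to give a simpler proof of his result.

\begin{thmintro}[Debray]
Let $H$ be $\Spin$ or $\Spin^c$ and let the compact Lie group $G$ act orthogonally on $\R^d$. For all $k\in\Z$,
\[
	\Ph_k^G(\R^d; f_0)\cong[\MT\rho(1/2), \Sigma^{d+2-k}I_\Z],\qquad
	\Ph_k^G(\R^d; f_{1/2})\cong[\MT\rho(0), \Sigma^{d+2-k}I_\Z].
\]
\end{thmintro}

The original proof first uses the description of Thom spectra as $\infty$-categorical colimits~\cite{ABGHR} to pass to
the classifying space of an extension $\tH$ of $G$ by $H$. It then ``shears'' this space by comparing two homotopy
pullback squares, once for $\Spin$ and once for $\Spin^c$, with a separate argument when a pin structure exists.

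Our proof never forms $B\tH$. It rests on one observation: $\tH$ is a closed subgroup of $H\times G$, so we may use
$EH\times EG$ as its universal space. With this choice, the $G$-space that defines phase homology is, up to a
contractible factor, the bundle of isometric embeddings of a representation $W$ into the tautological bundle over
$BH$. Forgetting the embedding shows that mixing with fermion parity does nothing more than smash $\MTH$ with the
sphere $\Sph^{W-\dim W}$ (Proposition~\ref{frames}). The computation that Freed-Hopkins made for unmixed
symmetries~\cite[Example 3.5]{FH19} then applies to mixed ones. The cases of the theorem differ only in the choice of
$W$.

The embedding of $\tH$ is the block-sum homomorphism already used for shearing in~\cite[\S 10]{FH16}
and~\cite[\S 2]{Deb21}. What is different here is that we use it to choose a model, after which the required
equivalence is a bundle projection.

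\subsection{Guide to the sections}
In \S\ref{s_defs} we recall the definition of phase homology. In \S\ref{s_FCEP} we state the FCEP; the whole proof is
in \S\S\ref{s_frames}--\ref{s_finish}, and \S\ref{s_compare} compares it with earlier work. In \S\ref{s_other} we
extend the theorem to the remaining Altland-Zirnbauer classes.

\section{Phase homology for a mixed symmetry}
\label{s_defs}
Let $H_n$ be $\Spin_n$ (class D) or $\Spin_n^c$ (class A), viewed inside the complex Clifford algebra of $\R^n$, and
let $\rho_n\colon H_n\to\SO_n$ be the usual map. We write $H_0$ for the group of scalars in $H_n$, which is
$\mu_2=\{\pm1\}$ in class D and the circle group $\T$ in class A. Let $\gamma_n\to BH_n$ be the tautological bundle, so
that $\MTH=\hocolim_n (BH_n)^{n-\gamma_n}$. The Anderson dual of the sphere is denoted $I_\Z$; none of its properties
enter the proof.

\subsection{Borel equivariant spectra}
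Let $G$ be a compact Lie group. A \emph{Borel $G$-spectrum} is a spectrum with a $G$-action, and a $G$-map is an
equivalence when its underlying map is one. We use the following standard facts; see~\cite[\S 6]{FH16} for background.
\begin{enumerate}
	\item[(B1)] If $G$ acts trivially on $Z$, then $\Map(X,Z)^{hG}\simeq\Map(X_{hG},Z)$ and
	$(Z\wedge X)_{hG}\simeq Z\wedge X_{hG}$.
	\item[(B2)] The sphere $\Sph^R$ of a virtual representation $R$ is invertible, with inverse $\Sph^{-R}$, and
	$(\Sph^R)_{hG}\simeq (BG)^{V_R}$, where $V_R\to BG$ is the associated virtual bundle.
	\item[(B3)] A virtual $G$-vector bundle $A$ over a $G$-space $Y$ has a Thom spectrum $Y^A$, which is a Borel
	$G$-spectrum, and $Y^{A+R}\simeq Y^A\wedge\Sph^R$ naturally. A $G$-map $p\colon X\to Y$ induces a $G$-map
	$X^{p^*A}\to Y^A$. If $A$ has rank zero and $p$ is $n$-connected, the induced map is $n$-connected.
\end{enumerate}

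\subsection{Mixing with fermion parity}
We recall the construction of~\cite[\S\S 1.2--1.3]{Deb21}. Let $G$ act on $\R^d$ through $\lambda\colon G\to\Orth_d$,
and fix a central extension of Lie groups $1\to\mu_2\to\Gamma\to G\to 1$. Write $\bar x\in G$ for the image of
$x\in\Gamma$. The group
\[
	\tH_n\coloneqq H_n\times_{\mu_2}\Gamma
\]
contains $H_n$ as a normal subgroup with quotient $G$, and it acts on $\R^n$ by $[h,x]\mapsto\rho_n(h)$. Choose
universal $\tH_n$-spaces $E_n$, that is, contractible total spaces of principal $\tH_n$-bundles, together with
$\tH_n$-maps $E_n\to E_{n+1}$. Then
\[
	V_n\coloneqq (E_n\times\R^n)/H_n\longrightarrow B_n\coloneqq E_n/H_n
\]
is a $G$-vector bundle, and $V_{n+1}$ pulls back to $V_n\oplus\underline\R$. Define the Borel $G$-spectrum
\begin{equation}
\label{M_defn}
	M_\Gamma\coloneqq\hocolim_n\, (B_n)^{n-V_n}.
\end{equation}
We are free to choose the $E_n$: for any other choice $E_n'$, the two projections out of $E_n\times E_n'$ induce
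equivalences on~\eqref{M_defn} by (B3).

The \emph{equivariant local system of symmetry types} $f_\Gamma$ is the stabilization of the family
$\R^d\times B_n\to\R^d$ with the virtual bundle $-V_n$. To form its phase homology, one takes fiberwise Thom spectra,
applies $\Map(-,\Sigma^2I_\Z)$, extends over the one-point compactification $S^\lambda$ of $\R^d$, takes the homotopy
colimit relative to $\infty$, and takes homotopy fixed points. The family is a product, so the local system is constant
with value $\Map(M_\Gamma,\Sigma^2I_\Z)$, and the relative homotopy colimit is the smash product with $S^\lambda$. Thus
the definition reads as follows.
\begin{defn}
The \emph{phase homology} of $f_\Gamma$ is $\Ph_k^G(\R^d;f_\Gamma)\coloneqq\pi_kP_\Gamma$, where
\[
	P_\Gamma\coloneqq\bigl(\Sph^\lambda\wedge\Map(M_\Gamma,\Sigma^2I_\Z)\bigr)^{hG}.
\]
\end{defn}

\section{The fermionic crystalline equivalence principle}
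\label{s_FCEP}
We first fix the symmetry types that the theorem compares, following~\cite[\S 2]{Deb21}.
\begin{data}
\label{the_data}
Let $G$ be a compact Lie group, and let $\lambda\colon G\to\Orth_d$ and $\xi\colon G\to\Orth_{d'}$ be
representations; we do not need them to be faithful. Let $\wG$ be the central extension of $G$ by $\mu_2$ classified by
\[
	\omega\coloneqq w_2(V_\xi)+w_1(V_\xi)^2\in H^2(BG;\mu_2).
\]
The \emph{spinless} local system is $f_0\coloneqq f_{\mu_2\times G}$, and the \emph{spin-$1/2$} local system is
$f_{1/2}\coloneqq f_{\wG}$. We say that $\xi$ is \emph{pin$^\dagger$} if $V_\xi$ is pin$^-$ in class D, or pin$^c$ in
class A. The first condition means that $\omega=0$, and the second that $w_2(V_\xi)$ is the reduction of an integral
class.
\end{data}
\begin{defn}
\label{internal}
The \emph{spin-$1/2$} and \emph{spinless internal symmetry types} $\rho(1/2)$ and $\rho(0)$ are given by virtual
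bundles over $BH\times BG$, with Thom spectra
\begin{align*}
	\MT\rho(1/2) &= \MTH\wedge (BG)^{d-V_\lambda},\\
	\MT\rho(0) &= \begin{cases}
		\MTH\wedge (BG)^{d-V_\lambda}, &\text{if $\xi$ is pin$^\dagger$,}\\
		\MTH\wedge (BG)^{V_\xi+\Det(V_\xi)-d'-1+d-V_\lambda}, &\text{otherwise.}
	\end{cases}
\end{align*}
\end{defn}
\begin{thm}[{Debray~\cite[Theorem 2.8]{Deb21}}]
\label{FCEP}
There are equivalences of spectra
\[
	P_{\mu_2\times G}\simeq\Map(\MT\rho(1/2),\Sigma^{d+2}I_\Z),\qquad
	P_{\wG}\simeq\Map(\MT\rho(0),\Sigma^{d+2}I_\Z).
\]
Hence for all $k\in\Z$,
\[
	\Ph_k^G(\R^d; f_0)\cong[\MT\rho(1/2), \Sigma^{d+2-k}I_\Z],\qquad
	\Ph_k^G(\R^d; f_{1/2})\cong[\MT\rho(0), \Sigma^{d+2-k}I_\Z].
\]
\end{thm}
For $k=0$, the right-hand sides are the groups of deformation classes of reflection-positive IFTs in space dimension
$d$ with the internal symmetry types $\rho(1/2)$ and $\rho(0)$~\cite{FH16, Gra23}.
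\begin{rem}
Our statement adjusts two points of notation in~\cite{Deb21}. First, Data 2.1 and Definition 2.3 there print $\lambda$
in the class $\omega$ and in the pin condition, while the proofs and the example of inversions use $\xi$, as we do. The
two readings coincide in the main case $\xi=\lambda$. Second, the exponent is printed there as $d+k+2$, which
corresponds to grading by $\pi_{-k}$ rather than $\pi_k$. The equivalences of spectra give the result in either
grading.
\end{rem}

\subsection{Forgetting the frames}
\label{s_frames}
Let $\Gamma$ be any central extension of $G$ by $\mu_2$.
\begin{prop}
\label{frames}
Let $m\ge0$, and let $\alpha\colon\Gamma\to H_m$ be a homomorphism of Lie groups with $\alpha(-1)=-1$. Let $W$ be the
$m$-dimensional representation of $G$ to which $\rho_m\circ\alpha$ descends. Then there is an equivalence of Borel
$G$-spectra
\[
	M_\Gamma\simeq\MTH\wedge\Sph^{W-m},
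\]
where $G$ acts trivially on $\MTH$.
\end{prop}
\begin{proof}
Let $n\ge1$. Embed $H_m$ and $H_n$ in $H_{m+n}$ using the first $m$ and the last $n$ coordinates. These subgroups
commute, since they consist of even elements of the Clifford algebras of orthogonal subspaces. Because
$\alpha(-1)=-1$, we get a homomorphism
\begin{equation}
\label{embedding}
	\tH_n\longrightarrow H_{m+n}\times G,\qquad [h,x]\longmapsto(\alpha(x)h,\bar x).
\end{equation}
It is injective on $H_n$ and induces the identity of $G$, so it is a closed embedding. We may therefore take
\[
	E_n\coloneqq EH_{m+n}\times EG,
\]
using Milnor's functorial universal spaces. Stabilization adds a last coordinate, so it commutes
with~\eqref{embedding}, and the inclusions $E_n\subset E_{n+1}$ are $\tH_n$-maps.

Let $G$ act trivially on $BH_{m+n}$ and $\gamma_{m+n}$. The projection
\[
	p_n\colon B_n=(EH_{m+n}/H_n)\times EG\longrightarrow EH_{m+n}/H_{m+n}=BH_{m+n}
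\]
has three properties.
\begin{enumerate}
	\item \emph{It is a $G$-map}, because $\tH_n$ acts on $EH_{m+n}$ through $H_{m+n}$.
	\item \emph{It is $n$-connected.} Its fiber is the product of $EG$ with $H_{m+n}/H_n=\SO_{m+n}/\SO_n$, the Stiefel
	manifold of $m$-frames in $\R^{m+n}$, and this manifold is $(n-1)$-connected~\cite[\S 25]{Ste51}.
	\item \emph{As $G$-vector bundles, $p_n^*\gamma_{m+n}\cong\underline W\oplus V_n$.} Indeed, $p_n^*\gamma_{m+n}$ is
	$(E_n\times\R^{m+n})/H_n$, with $\tH_n$ acting on $\R^{m+n}$ through~\eqref{embedding}. There $[h,x]$ acts by the
	block sum $W(\bar x)\oplus\rho_n(h)$. The first block, on which $H_n$ acts trivially, gives $\underline W$, and
	the second gives $V_n$.
\end{enumerate}
By (3), $n-V_n=p_n^*(m+n-\gamma_{m+n})+(W-m)$. So by (1), (2), and (B3), $p_n$ induces an $n$-connected $G$-map
\[
	(B_n)^{n-V_n}\longrightarrow (BH_{m+n})^{m+n-\gamma_{m+n}}\wedge\Sph^{W-m}.
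\]
The maps $p_n$ and the isomorphisms in (3) commute with adding a last coordinate. Letting $n\to\infty$ gives the
equivalence.
\end{proof}
Geometrically, a point of $EH_{m+n}/H_n$ is an isometric embedding of $W$ into a fiber of $\gamma_{m+n}$. The group
$G$ acts by precomposition, $V_n$ is the orthogonal complement of the image, and $p_n$ forgets the embedding.

\subsection{Completing the proof}
\label{s_finish}
\begin{proof}[Proof of Theorem~\ref{FCEP}]
For $\Gamma$, $\alpha$, and $W$ as in Proposition~\ref{frames}, we have
\begin{equation}
\label{chain}
\begin{aligned}
	P_\Gamma
	&\simeq\Map(M_\Gamma\wedge\Sph^{d-\lambda},\Sigma^{d+2}I_\Z)^{hG} &&\text{by (B2)}\\
	&\simeq\Map(\MTH\wedge\Sph^{W-m+d-\lambda},\Sigma^{d+2}I_\Z)^{hG} &&\text{by Proposition~\ref{frames}}\\
	&\simeq\Map(\MTH\wedge (BG)^{V_W-m+d-V_\lambda},\Sigma^{d+2}I_\Z) &&\text{by (B1) and (B2).}
\end{aligned}
\end{equation}
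It remains to name $\alpha$. Recall that central extensions of $G$ by $\mu_2$ are classified by $H^2(BG;\mu_2)$,
compatibly with pullback.
\begin{enumerate}
	\item[(a)] For $\Gamma=\mu_2\times G$, take $m=0$ and let $\alpha$ be the projection to $\mu_2\subset H_0$.
	\item[(b)] For $\Gamma=\wG$ with $\xi$ not pin$^\dagger$, take $W=\xi\oplus\det\xi$ and $m=d'+1$. The Whitney
	formula gives $w_2(V_W)=\omega$, so $\wG$ is the pullback of $\Spin_m\to\SO_m$ along $W$. Let $\alpha$ be the
	resulting map $\wG\to\Spin_m\subset H_m$.
	\item[(c)] For $\Gamma=\wG$ with $\xi$ pin$^\dagger$, take $m=0$. In class D the extension splits, and we use (a).
	In class A, $\omega$ is the reduction of an integral class, since $w_2(V_\xi)$ is, and so is
	$w_1(V_\xi)^2=c_1(\Det(V_\xi)\otimes\C)\bmod2$. For a compact Lie group, $c_1\colon\Hom(G,\T)\to H^2(BG;\Z)$ is
	bijective~\cite{LMS83}, so $\omega=c_1(\chi)\bmod2$ for some character $\chi$. Thus
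	$\wG\cong\{(z,g)\in\T\times G: z^2=\chi(g)\}$, and we set $\alpha(z,g)=z\in H_0$.
\end{enumerate}
With these choices, the Thom spectrum in the last line of~\eqref{chain} is $\MT\rho(1/2)$ in case (a), and is
$\MT\rho(0)$ in cases (b) and (c). Taking $\pi_k$ gives the isomorphisms of groups.
\end{proof}

\subsection{Comparison with earlier work}
\label{s_compare}
The closest predecessor is Debray's proof. Proposition~\ref{frames} and~\eqref{chain} replace its reduction to a Thom
spectrum over $B\tH$~\cite[\S 1.3]{Deb21} and both of its shearing theorems~\cite[\S\S 2.1--2.2]{Deb21}. We need no
iterated homotopy colimit, no lifting problem for classifying spaces, no homotopy pullback squares, and no second
presentation of $\tH$ in class A. Characteristic classes appear only when we convert the hypotheses into a homomorphism
$\alpha$. Apart from its middle step, \eqref{chain} is the computation of~\cite[Example 3.5]{FH19}. Describing $BH_n$
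as a frame bundle over $BH_{m+n}$ is classical; the case $m=1$ underlies the Madsen-Tillmann cofiber
sequence~\cite[\S 3]{GMTW}.

There are other treatments of shearing. Debray-Dierigl-Heckman-Montero~\cite[\S 10.4]{DDHM} give a short shearing lemma
for structures defined as spin structures on $TM\oplus f^*V$. To deduce the FCEP from it, one must still reduce phase
homology to $\tH$-bordism and identify $\tH$-structures with structures of that form. Hebestreit-Joachim~\cite{HJ} and
Debray-Yu~\cite{DY} study twisted spin bordism using parametrized spectra and module Thom spectra, respectively. The
statement of Proposition~\ref{frames} is a Borel-equivariant form of the familiar fact that such twists can be realized
by vector bundles with the right Stiefel-Whitney classes, and we claim no novelty for that fact. Our proof of it uses
no ring structure on $\MTH$ and no orientation theory.

Manjunath-Calvera-Barkeshli~\cite{MCB23} propose a general FCEP as an algebraic formula, and Stockall-Yu~\cite{SY25}
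prove a crystalline equivalence principle for categories of topological field theories. These works start from
different models of crystalline phases.

\section{Conclusion: the other eight symmetry types}
\label{s_other}
Debray~\cite[\S 7.2]{Deb21} asks for a homotopy-theoretic FCEP in the remaining Altland-Zirnbauer classes. When $G$
mixes with the internal symmetry only through fermion parity, the proof above supplies one. Each of the ten symmetry
types of Freed-Hopkins~\cite[\S 9.2]{FH16} has the form
\begin{equation}
\label{tenfold}
	H_n=(Q_n\ltimes K)/\mu_2,
\end{equation}
where $Q_n$ is $\Spin_n$ or $\Pin_n^\pm$, the group $K$ is $\mu_2$, $\T$, or $\SU_2$, and $Q_n$ acts on $K$ through the
determinant. The definitions of \S\ref{s_defs} make sense for these groups, with $\rho_n$ valued in $\Orth_n$.
\begin{cor}
Let $H$ be any of these ten symmetry types, and let $G$, $\lambda$, and $\xi$ be as in Data~\ref{the_data}. Then the
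conclusions of Theorem~\ref{FCEP} hold, with $\MT\rho(0)$ defined for every $\xi$ by the second formula in
Definition~\ref{internal}.
\end{cor}
\begin{proof}
The homomorphisms $\alpha$ in (a) and (b) take values in $\Spin_m$, where $\Spin_0=\mu_2$, and the construction in (b)
works for every $\xi$. The proof of Proposition~\ref{frames} needs only that $\alpha(\Gamma)$ commute with $H_n$ in
$H_{m+n}$, and that $H_{m+n}/H_n$ be the Stiefel manifold. For the groups~\eqref{tenfold}, $\Spin_m$ commutes with
$Q_n$ because its elements are even, and with $K$ because they have determinant $1$; and
$H_{m+n}/H_n=Q_{m+n}/Q_n=\Orth_{m+n}/\Orth_n$ for $n\ge1$. So~\eqref{chain} holds as before.
\end{proof}

\end{document}
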